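\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{th:main}}
\newtheorem*{thmB}{Theorem \ref{th:balanced}}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Weak Sequencing by a Greedy Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ordering of a finite subset $S$ of a group $(G,+)$ is a $t$-\emph{weak sequencing} if no run of at most $t$ consecutive terms has sum $0$. Costa and Della Fiore proved, by Ramsey theory and the probabilistic method, that such an ordering exists whenever $0\notin S$ and $S$ is large enough with respect to $t$.

We give a one-page deterministic proof, valid in every group, whose only ingredient is that an equation $a+z+b=0$ has one solution $z$. It shows that $|S|\geq 4t^2$ suffices.

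The same argument, carried out on pairs of elements, gives an alternating parity $t$-weak sequencing of every balanced set of at least $28t^2$ non-identity elements of a semidirect product $N\rtimes_\varphi\Z_2$.
\end{abstract}

\section{Introduction}

Let $(G,+)$ be a group, written additively but not assumed to be abelian, and let $t$ be a positive integer. To an ordering $(y_1,\ldots,y_k)$ of a finite set $S\subseteq G$ we attach the partial sums $s_0=0$ and $s_i=y_1+\cdots+y_i$. The ordering is a $t$-\emph{weak sequencing} if $s_i\neq s_j$ for all $i,j$ with $1\leq j-i\leq t$, and $S$ is $t$-\emph{weakly sequenceable} if it has such an ordering.

This notion was introduced in \cite{CD} as a local version of the conjectures of Graham \cite{Graham} and of Alspach and Liversidge \cite{AL}, in which the partial sums have to be distinct however far apart they are. After the results for $t\leq 6$ obtained by the polynomial method in \cite{CD,CDO}, Costa and Della Fiore settled the case of large sets for every $t$.

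\begin{thm}[{\cite[Theorem 1.4]{CDalt}}]\label{th:old}
For every $t$ there is a $k_t$ such that, in any finite group $G$, all subsets of $G\setminus\{0\}$ with at least $k_t$ elements are $t$-weakly sequenceable.
\end{thm}

Their proof has three stages. The hypergraph Ramsey theorem provides a large subset without short zero sums, most of the other elements are ordered greedily, and a first moment estimate shows that a random completion can succeed. The threshold recorded for this method in \cite{CDnew} is $t^{\alpha t}$, with $\alpha>2$.

Much has happened since. Pham and Sauermann \cite{PS} completed the proof of Graham's conjecture for large primes, and Kuang and Wang \cite{KW1,KW2} showed that every large enough set of non-identity elements of a finite group has an ordering with $s_1,\ldots,s_k$ all distinct. These are far deeper results, with long proofs. Theorem~\ref{th:old} itself can also be deduced from the Lov\'asz Local Lemma for random permutations \cite{LS}, for instance by applying \cite[Lemma 4.2]{KW2} to the events that a short zero-sum run ends in a given position.

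In this paper we show that Theorem \ref{th:old} needs neither Ramsey theory nor probability. Two greedy steps, with no appeal to any other result, give the following explicit form of it.

\begin{thm}\label{th:main}
Let $G$ be any group. Every finite subset of $G\setminus\{0\}$ with at least $4t^2$ elements is $t$-weakly sequenceable.
\end{thm}

The method also covers the other asymptotic result of \cite{CDalt}, namely its Theorem 1.3. In a semidirect product $N\rtimes_\varphi\Z_2$, an element is \emph{even} or \emph{odd} according to whether its second component is $0$ or $1$. A finite set is \emph{balanced} if exactly half of its elements are even, and an ordering has \emph{alternating parity} if any two neighbouring terms differ in parity.

\begin{thm}\label{th:balanced}
Let $G=N\rtimes_\varphi\Z_2$, where $N$ is any group. Every balanced subset of $G\setminus\{0\}$ with at least $28t^2$ elements has an alternating parity $t$-weak sequencing.
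\end{thm}

The idea is to order almost all of $S$ greedily, in such a way that every $t$-th term is free to be removed. The few elements left over are then put at the end, each preceded by one of the removable terms. The greedy step is a variant of \cite[Proposition 3.1]{CD}. The plan of taking pieces out of an earlier part of the ordering and reusing them to attach the leftover elements is a form of the absorption method. It was used for Graham's problem in $\mathbb{F}_2^n$ by Bedert, Buci\'c, Kravitz, Montgomery and M\"uyesser \cite[Section 7]{BBKMM}, and reserved elements also serve as separators in \cite{KW1}. What we add is the observation that, for weak sequencings, single elements can be the removable pieces, and the greedy algorithm makes them removable merely by avoiding twice as many values at each step.

Section \ref{sec:proof} begins with the proof of Theorem \ref{th:main}. Its final part, which is not needed for that proof, adapts the construction to balanced sets and gives Theorem \ref{th:balanced}.

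\section{A Greedy Approach}\label{sec:proof}

Fix $t$. A \emph{block} of a sequence is a nonempty run of at most $t$ consecutive terms, and its sum is taken from left to right. A sequence, possibly with repeated terms, is \emph{good} if none of its blocks has sum $0$. Since $-s_i+s_j=y_{i+1}+\cdots+y_j$, the $t$-weak sequencings of $S$ are exactly its good orderings.

We call the terms in positions $t,2t,3t,\ldots$ of a sequence \emph{marked}. The sequence is \emph{robust} if deleting any set of marked terms, including the empty set, leaves a good sequence.

\begin{prop}\label{prop:greedy}
Let $S\subseteq G\setminus\{0\}$ be finite, and let $W$ be a longest robust sequence of distinct elements of $S$. Then at most $2(t-1)$ elements of $S$ are missing from $W$.
\end{prop}

\begin{proof}
Let $x\in S$ be missing from $W$. Then $(W,x)$ is not robust, so it has a zero-sum block after the deletion of some set of marked terms. As $W$ is robust and $x\neq 0$, this block consists of the last $j$ surviving terms of $W$ followed by $x$, where $1\leq j\leq t-1$. At most one of the last $t$ terms of $W$ is marked, so for each $j$ there are at most two possibilities for these $j$ terms. Their sum is $-x$, and hence there are at most $2(t-1)$ possibilities for $x$.
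\end{proof}

It remains to attach the missing elements.

\begin{thmA}
Let $G$ be any group. Every finite subset of $G\setminus\{0\}$ with at least $4t^2$ elements is $t$-weakly sequenceable.
\end{thmA}

\begin{proof}
Let $S$ be such a subset, take $W$ as in Proposition \ref{prop:greedy}, and let $x_1,\ldots,x_r$ be the missing elements, so that $r\leq 2(t-1)$. Let $R$ be the set of the first $4t-3$ marked terms of $W$. Since $W$ has more than $4t^2-2t=(4t-3)t+t$ terms, these exist, and none of them is among the last $t$ terms of $W$.

We choose distinct $z_1,\ldots,z_r\in R$, one at a time, so that each sequence
$$V_i=(W,z_1,x_1,\ldots,z_i,x_i)$$
is good. The sequence $V_0=W$ is good. If $V_{i-1}$ is good and $z\in R$, a zero-sum block of $(V_{i-1},z,x_i)$ must end in one of the two new positions and have length at least $2$. There are at most $2(t-1)$ such blocks. Each contains the new term $z$, so its sum has the form $a+z+b$ with $a,b$ independent of $z$, and is zero for at most one $z$. Counting also $z_1,\ldots,z_{i-1}$, we must avoid at most $2(t-1)+(r-1)<|R|$ values, so $z_i$ can be chosen.

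In $V_r$ the elements $z_1,\ldots,z_r$ occur twice and all other elements of $S$ occur once. Delete the first occurrence of each $z_i$, which is a marked term of $W$. The result is an ordering of $S$. A block lying in what remains of $W$ has nonzero sum because $W$ is robust. Any other block ends after $W$, so it can meet $W$ only in its last $t-1$ terms, where nothing was deleted. It is therefore a block of $V_r$, and again has nonzero sum.
\end{proof}

\subsection{Adapting the Approach to Balanced Sets}

Now let $G=N\rtimes_\varphi\Z_2$. To preserve the alternation we move two terms at a time. By a \emph{pair} we mean $(u,v)$ with $u$ even and $v$ odd. Its sum $u+v$ is odd, and hence nonzero. We consider sequences $(u_1,v_1,\ldots,u_\ell,v_\ell)$ made of pairs, and \emph{mark} the pairs $(u_i,v_i)$ with $i\in\{t,2t,\ldots,6t^2\}$, so that at most $6t$ pairs are marked. Such a sequence is \emph{pair-robust} if its marked pairs have distinct sums and deleting any set of marked pairs, including the empty set, leaves a good sequence.

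\begin{prop}\label{prop:greedy2}
Let $S\subseteq G\setminus\{0\}$ be balanced with $|S|\geq 28t^2$, and let $W$ be a longest pair-robust sequence of distinct elements of $S$. Then at most $2(t-1)$ elements of $S$ of each parity are missing from $W$.
\end{prop}

\begin{proof}
Let $W$ consist of $\ell$ pairs, so that $r=|S|/2-\ell$ elements of each parity are missing, and suppose that $r>2(t-1)$. Let $W'$ range over the sequences obtained from $W$ by deleting a set of marked pairs. At most one of the last $t$ pairs of $W$ is marked, so for each $1\leq j\leq t-1$ there are at most two possibilities for the last $j$ terms of $W'$. Hence some missing even element $u$ makes every $(W',u)$ good. In the same way, all but at most $2(t-1)$ of the missing odd elements $v$ make every $(W',u,v)$ good.

Fix such a $v$. By maximality $(W,u,v)$ is not pair-robust. The only possible reason is that $(u,v)$ is marked and has the same sum as an earlier marked pair. Thus $\ell<6t^2$, and there are fewer than $6t$ such elements $v$, so that $r<2(t-1)+6t$. This gives $|S|/2=\ell+r<6t^2+8t\leq 14t^2$, a contradiction.
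\end{proof}

\begin{thmB}
Let $G=N\rtimes_\varphi\Z_2$, where $N$ is any group. Every balanced subset of $G\setminus\{0\}$ with at least $28t^2$ elements has an alternating parity $t$-weak sequencing.
\end{thmB}

\begin{proof}
Let $S$ be such a subset and take $W$ as in Proposition \ref{prop:greedy2}. Arrange the missing elements arbitrarily in pairs $X_1,\ldots,X_r$, where $r\leq 2(t-1)$. Since $W$ has more than $14t^2-2t\geq 6t^2+t$ pairs, it has $6t$ marked pairs, and none of them is among its last $t$ pairs.

We choose distinct marked pairs $Z_1,\ldots,Z_r$ of $W$, one at a time, so that each sequence
$$V_i=(W,Z_1,X_1,\ldots,Z_i,X_i)$$
is good. The sequence $V_0=W$ is good. If $V_{i-1}$ is good and $(u,v)$ is a marked pair, a zero-sum block of $(V_{i-1},u,v,X_i)$ must end in one of the four new positions, have length at least $2$, and be different from $X_i$. There are at most $4(t-1)$ such blocks, and the sum of each has one of the forms
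$$a+u,\qquad a+(u+v)+b,\qquad v+b,$$
with $a,b$ independent of $(u,v)$. The marked pairs have distinct first terms, distinct sums and distinct second terms, so each block rules out at most one of them. Counting also $Z_1,\ldots,Z_{i-1}$, we must avoid at most $4(t-1)+(r-1)<6t$ marked pairs, so $Z_i$ can be chosen.

Deleting the first occurrences of $Z_1,\ldots,Z_r$ from $V_r$ gives an ordering of $S$. It is made of pairs, so it has alternating parity. As before, each of its blocks either lies in what remains of $W$ or is a block of $V_r$, and in both cases it has nonzero sum.
\end{proof}

\end{document}
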